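# Optimal flip sequences for the upside-down stack of $n$ burnt pancakes, for all $n>23$, from a single sequence

Claude

*Autonomous unpublished manuscript*

## I Introduction

The study of burnt pancakes began in 1979 with Gates and Papadimitriou [1], who showed that reversing the order of $n$ of them takes at least $3n/2-1$ flips.

In 1995, Cohen and Blum [2] turned to the stack $-I_n$, which is in order but has every burnt side up. For the least number $g(-I_n)$ of flips sorting it, they obtained $g(-I_n)\ge 3n/2$ and $g(-I_{n+1})\le g(-I_n)+2$.

In 1997, Heydari and Sudborough [3] sorted $-I_n$ in $(3n+3)/2$ flips when $n\equiv3\pmod 4$ and $n\ge23$. In 2011, Cibulka [4] raised the lower bound to $3n/2+1$.

In 2016, Pierre [5] showed that this bound, rounded up, is attained for all $n\ge23$. For $n\ge 25$ he gives two constructions of what he calls fortuitous sequences. One uses four infinite families, extrapolated from computer searches. The other uses eighteen basic sequences and two rules for combining them.

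In 2026, Jäger and Oijid [6] treated $n\equiv1\pmod4$ with three further families. They also found optimal sequences for $n=24$ and $26$, and stated the general even case as open.

This paper gives a short proof of Pierre's result.

**Theorem.** $g(-I_n)=\lceil 3n/2\rceil+1$ for all $n\ge23$, and for $n\in\{2,3,15,19,21\}$.

Every case $n\ge24$ comes from one sequence of 37 flips. If a pancake lies just under the spatula three times, with alternating signs, then it can be replaced by five pancakes at the price of six flips. Some of the five inherit this property, so the step can be repeated forever. Two similar steps, each used at most once, fill in the other residues modulo 4. The lower bound is a double count.

Several ingredients are borrowed. All the starting sequences, including the one of 37 flips, are taken from [3], [4] and [5]. Enlarging a sequence by substitution goes back to [2] and [3]. Our three-flip exchange appears, for single pancakes, in section IIb of [5], and the three extra flips of our section IIIb can be seen by comparing Pierre's sequences for 26 and 28. That three block exchanges reverse five objects is known from sorting by transpositions [7]. The contribution here is the self-reproducing step of section IIIc, together with the counting form of Cibulka's bound.

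Section II proves the lower bound, and section III gives the three enlargement steps. Section IV applies them to the stack of 24 pancakes. Section V, which the theorem does not need, shows that the same steps give fortuitous sequences for all $n\ge25$. Section VI collects the results, section VII lists the references, and section VIII contains the remaining small sequences.

## II The burnt pancakes problem: lower bound on $g(-I_n)$

A stack is listed from top to bottom and rests on a plate. Pancakes are numbered by size, and a minus sign means burnt side up. Thus $I_n=[1\ 2\ \ldots\ n]$ and $-I_n=[-1\ {-2}\ \ldots\ {-n}]$.

Turning over a list $X=[x_1\ldots x_i]$ gives $\overline X=[-x_i\ldots{-x_1}]$. The flip $f_i$ changes $[X\,|\,Y]$ into $[\overline X\ Y]$, where $X$ has length $i$ and the bar marks the spatula. A sequence of flips is written as the list of its indices. It *sorts* $-I_n$ if it changes $-I_n$ into $I_n$.

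### IIa Visits

A flip of $[x\ldots|\,z\ldots]$ presses the upper face of $x$ against the upper face of $z$. We say that it *visits* these two faces. It pays a *top visit* to $x$ and a *spatula visit* to $z$. For $f_n$, the plate takes the place of $z$.

A flip breaks the contact at the spatula, creates a contact between the two visited faces, and keeps all other contacts. So a face that has not yet been visited either is in its initial contact or is exposed at the top of the stack.

### IIb Counting visits: $g(-I_n)\ge 3n/2+1$

**Lemma 1.** For $n\ge2$, a sequence sorting $-I_n$ has at least $3n/2+1$ flips.

*Proof.* We first rotate the sequence, as in [2]. Its net effect is to turn each pancake over in place, and this operation commutes with every flip. Hence a cyclic shift of the sequence, whose effect is conjugate to it, also sorts $-I_n$. The bottom pancake must be turned, so $f_n$ occurs, and we may assume that it comes first.

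Each flip makes two visits. The plate receives pancake 1 at the first flip and pancake $n$ later, so it is visited at least twice. It remains to show that every pancake is visited at least three times.

In $-I_n$, the unburnt face of $p$ lies on the burnt face of $p+1$, or on the plate if $p=n$. In $I_n$, the burnt face of $p$ lies on the unburnt face of $p+1$, or on the plate. So every final contact has to be created by a flip. This accounts for two visits to each $p\ge2$, one on each face. It accounts for one visit to the burnt face of pancake 1, and the first flip pays another to the same face.

Suppose that $p$ has no third visit. Consider the first flip that creates a final contact of $p$, say between its face $F$ and a neighbour $q$, possibly the plate. The other face $F'$ of $p$ has not yet been visited, and in $-I_n$ it touched this same $q$.

After the flip $F'$ cannot touch $q$, since $F$ does. So $F'$ is exposed, and $p$ is on top with $q$ just below it. Therefore the flip was $f_1$, and $q$ is a pancake because $n\ge2$. Just before the flip, $F'$ lay on the face of $q$ that $F$ now touches, and this must have been its initial contact. But $q$ presents different faces to $p$ in $-I_n$ and in $I_n$, a contradiction.

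Thus there are at least $3n+2$ visits. ∎

## III Replacing a pancake by a packet

Let $w$ sort $-I_n$, and choose a pancake $p$ and an integer $k\ge2$. Add $k-1$ to the numbers of the pancakes larger than $p$. Replace $p$ by the *packet* $P=[p{+}k{-}1\ \ldots\ p{+}1\ \ p]$, and $-p$ by $\overline P$. This changes $-I_n$ into $-I_{n+k-1}$.

Now follow $w$, treating the packet as one thick pancake. The result is $I_{n+k-1}$, except that the packet is in decreasing order. To sort $-I_{n+k-1}$ it is therefore enough to **reverse the order inside the packet, without changing signs, along the way.** Such a reversal commutes with turning the packet over, so we may check it with the packet either way up.

Two moves change the inside of the packet and nothing else.

* **At a top visit to $p$,** insert $f_2$ before the flip. The first two entries $a\ b$ of the packet become $-b\ {-a}$. This costs one extra flip.

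* **At a spatula visit to $p$,** let the enlarged stack be $[X\,|\,A\ B\ Y]$. Here $X$ has length $i$, and $A$, $B$ are the first $r$ and the next $r$ pancakes of the packet. Replace $f_i$ by $f_{i+r},\,f_{i+2r},\,f_{i+r}$:
$$[X\ A\,|\,B\ Y]\to[\overline A\ \overline X\ B\,|\,Y]\to[\overline B\ X\,|\,A\ Y]\to[\overline X\ B\ A\ Y].\tag{1}$$
This performs $f_i$ and also exchanges $A$ with $B$. It costs two extra flips.

Call a pancake a *top triple* of $w$ if it has three top visits at which it appears as $x,\,-x,\,x$, in this order. The entry $x$ may be negative. Define a *spatula triple* in the same way with spatula visits. If $p$ is a triple, its packet is turned over from the first of these visits to the second, and turned back by the third.

In the next three lemmas, $w$ sorts $-I_n$ in $L$ flips.

### IIIa One more pancake for two flips

**Lemma 2.** If some pancake has a spatula visit in $w$, then $L+2$ flips sort $-I_{n+1}$.

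*Proof.* Replace that pancake by a packet of two, and use (1) once with $r=1$. ∎

### IIIb Two more pancakes for three flips

**Lemma 3.** If $w$ has a top triple, then a sequence of $L+3$ flips sorts $-I_{n+2}$. A spatula triple of $w$ on another pancake remains a spatula triple.

*Proof.* Replace the top triple by a packet of three, and insert $f_2$ at its three visits. Read from the top, the packet changes as follows:
$$\begin{array}{lrcl}
\text{first visit}&[a\ \ b\ \ c]&\to&[-b\ \ {-a}\ \ c]\\
\text{second visit}&[-c\ \ a\ \ b]&\to&[-a\ \ c\ \ b]\\
\text{third visit}&[-b\ \ {-c}\ \ a]&\to&[c\ \ b\ \ a].
\end{array}$$
So it is reversed. The visits to the other pancakes are unchanged. ∎

### IIIc Four more pancakes for six flips

**Lemma 4.** If $w$ has a spatula triple, then a sequence of $L+6$ flips sorts $-I_{n+4}$, and this sequence again has a spatula triple.

*Proof.* Replace the triple by a packet of five, and use (1) with $r=2$ at its three visits:
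$$\begin{array}{lrcl}
\text{first visit}&[a\ \ b\ \ c\ \ d\ \ e]&\to&[c\ \ d\ \ a\ \ b\ \ e]\\
\text{second visit}&[-e\ \ {-b}\ \ {-a}\ \ {-d}\ \ {-c}]&\to&[-a\ \ {-d}\ \ {-e}\ \ {-b}\ \ {-c}]\\
\text{third visit}&[c\ \ b\ \ e\ \ d\ \ a]&\to&[e\ \ d\ \ c\ \ b\ \ a].
\end{array}$$
So the packet is reversed.

The three flips in (1) pay spatula visits to the third, fifth and first entries of the packet. These entries are $c,e,a$ the first time, $-a,-c,-e$ the second time, and $e,a,c$ the third time. Hence each of $a$, $c$, $e$ is a spatula triple of the new sequence. ∎

## IV Stack of 24 pancakes

The table runs the sequence $S_{24}$ of [5]. Row $t$ shows the stack just before the $t$-th flip $f_i$. The notation `a..b` stands for the consecutive integers from $a$ to $b$, increasing or decreasing. Commas only help the eye. Each row comes from the preceding one by turning over what stands to the left of the bar.

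```
 t   i
 1  24     -1..-24 |
 2  18     24..7 | 6..1
 3   6     -7..-12 | -13..-24, 6..1
 4  20 S   12..7, -13..-24, 6 5 | 4..1
 5  11     -5 -6, 24..16 | 15..13, -7..-12, 4..1
 6  18     -16..-24, 6 5, 15..13, -7..-10 | -11 -12, 4..1
 7  23     10..7, -13..-15, -5 -6, 24..16, -11 -12, 4..2 | 1
 8  21     -2..-4, 12 11, -16..-24, 6 5, 15..13, -7 -8 | -9 -10, 1
 9  10     8 7, -13..-15, -5 -6, 24..22 | 21..16, -11 -12, 4..2, -9 -10, 1
10  13     -22..-24, 6 5, 15..13, -7 -8, 21..19 | 18..16, -11 -12, 4..2, -9 -10, 1
11   6     -19..-21, 8 7, -13 | -14 -15, -5 -6, 24..22, 18..16, -11 -12, 4..2, -9 -10, 1
12  17     13, -7 -8, 21..19, -14 -15, -5 -6, 24..22, 18..16, -11 | -12, 4..2, -9 -10, 1
13  22     11, -16..-18, -22..-24, 6 5, 15 14, -19..-21, 8 7, -13 -12, 4..2, -9 | -10, 1
14   7     9, -2..-4, 12 13, -7 | -8, 21..19, -14 -15, -5 -6, 24..22, 18..16, -11 -10, 1
15  14     7, -13 -12, 4..2, -9 -8, 21..19, -14 -15, -5 | -6, 24..22, 18..16, -11 -10, 1
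16  10 S   5, 15 14, -19..-21, 8 9, -2 -3 | -4, 12 13, -7 -6, 24..22, 18..16, -11 -10, 1
17   5 T   3 2, -9 -8, 21 | 20 19, -14 -15, -5 -4, 12 13, -7 -6, 24..22, 18..16, -11 -10, 1
18  17     -21, 8 9, -2 -3, 20 19, -14 -15, -5 -4, 12 13, -7 -6, 24 23 | 22, 18..16, -11 -10, 1
19  19     -23 -24, 6 7, -13 -12, 4 5, 15 14, -19 -20, 3 2, -9 -8, 21 22, 18 | 17 16, -11 -10, 1
20   8     -18, -22 -21, 8 9, -2 -3, 20 | 19, -14 -15, -5 -4, 12 13, -7 -6, 24 23, 17 16, -11 -10, 1
21   5     -20, 3 2, -9 -8 | 21 22, 18 19, -14 -15, -5 -4, 12 13, -7 -6, 24 23, 17 16, -11 -10, 1
22  15     8 9, -2 -3, 20..22, 18 19, -14 -15, -5 -4, 12 13 | -7 -6, 24 23, 17 16, -11 -10, 1
23   5     -13 -12, 4 5, 15 | 14, -19 -18, -22..-20, 3 2, -9..-6, 24 23, 17 16, -11 -10, 1
24  20     -15, -5 -4, 12..14, -19 -18, -22..-20, 3 2, -9..-6, 24 23, 17 | 16, -11 -10, 1
25  12     -17, -23 -24, 6..9, -2 -3, 20..22 | 18 19, -14..-12, 4 5, 15 16, -11 -10, 1
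26  10     -22..-20, 3 2, -9..-6, 24 | 23, 17..19, -14..-12, 4 5, 15 16, -11 -10, 1
27  24     -24, 6..9, -2 -3, 20..23, 17..19, -14..-12, 4 5, 15 16, -11 -10, 1 |
28  18     -1, 10 11, -16 -15, -5 -4, 12..14, -19..-17, -23..-20, 3 | 2, -9..-6, 24
29  11 ST  -3, 20..23, 17..19, -14..-12 | 4 5, 15 16, -11 -10, 1 2, -9..-6, 24
30  15     12..14, -19..-17, -23..-20, 3..5, 15 16 | -11 -10, 1 2, -9..-6, 24
31   9     -16 -15, -5..-3, 20..23 | 17..19, -14..-10, 1 2, -9..-6, 24
32  23     -23..-20, 3..5, 15..19, -14..-10, 1 2, -9..-6 | 24
33  16     6..9, -2 -1, 10..14, -19..-15 | -5..-3, 20..24
34   5     15..19 | -14..-10, 1 2, -9..-3, 20..24
35  19     -19..-10, 1 2, -9..-3 | 20..24
36   7 T   3..9 | -2 -1, 10..24
37   9     -9..-1 | 10..24
           1..24
```

So 37 flips sort $-I_{24}$. The rows marked T have $3,-3,3$ on top, so pancake 3 is a top triple. The rows marked S have $4,-4,4$ under the spatula, so pancake 4 is a spatula triple.

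Given $n\ge24$, write $n=24+2\varepsilon+4m+\delta$ with $\varepsilon,\delta\in\{0,1\}$ and $m\ge0$. Starting from $S_{24}$, apply Lemma 3 if $\varepsilon=1$, then Lemma 4 $m$ times, then Lemma 2 if $\delta=1$. A spatula triple is available before each of these steps. The resulting sequence sorts $-I_n$, and its length is
$$37+3\varepsilon+6m+2\delta=\lceil 3n/2\rceil+1.$$
With Lemma 1, this proves the theorem for all $n\ge24$.

## V Fortuitous sequences

Pierre's sequences for $n\ge25$ have a special shape, which Lemmas 3 and 4 also deliver.

A *run* is a maximal stretch of a stack in which neighbouring entries differ by 1. Runs of length at least two are the blocks and clans of [5]. A *patchwork* is a stack with 1 at the bottom, with $-n$ on top if $n$ is even, and with all other pancakes in runs of length two.

A sequence of $\lceil 3n/2\rceil+1$ flips sorting $-I_n$ is *fortuitous*, in the generalized sense of [5], if:

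* it starts with $f_n$;
* it uses $f_n$ twice for even $n$, and three times for odd $n$;
* the stack just before the second $f_n$ is a patchwork.

**Proposition.** A fortuitous sequence exists for every $n\ge25$.

*Proof.* Section VIII gives fortuitous sequences for 25 and 26. Each has both kinds of triple:

| $n$ | kind of triple | entry $x$ at first visit | flips making the visits | visits before the second $f_n$ | run in the patchwork |
|---|---|---|---|---|---|
| 25 | top | $17$ | 12, 25, 33 | one | $17\ \ 16$ |
| 25 | spatula | $18$ | 6, 11, 25 | two | $18\ \ 19$ |
| 26 | top | $-20$ | 10, 33, 40 | one | $-20\ \ {-21}$ |
| 26 | spatula | $-16$ | 5, 24, 31 | one | $-16\ \ {-17}$ |

In each case $x$ heads a run of the patchwork. Its partner is $x-1$ if one visit has taken place, and $x+1$ if two have.

Apply Lemma 3 or 4 to such a triple. The first flip and the number of flips of the whole stack are preserved. At its first visit the packet reads $a,\ a-1,\ a-2,\ldots$ for some $a$. By the displays in those lemmas, the packet and the renumbered partner read as follows just before the second flip of the whole stack:
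$$\begin{array}{ll}
\text{Lemma 3, one visit}&(1-a,\ -a)\ \ (a-2,\ a-3)\\
\text{Lemma 4, one visit}&(a-2,\ a-3)\ \ (a,\ a-1)\ \ (a-4,\ a-5)\\
\text{Lemma 4, two visits}&(a-2,\ a-1)\ \ (a-4,\ a-3)\ \ (a,\ a+1).
\end{array}$$
The first entry is always the middle-sized pancake of the packet, so it cannot extend a run from above. The rest of the stack is only renumbered. So we again have a patchwork.

Lemma 3 leaves the spatula triple and its run intact. After Lemma 4, the head of the last run displayed is a spatula triple with the same properties as the old one. Thus we may apply Lemma 3 at most once and then Lemma 4 any number of times. From 25 and 26 this reaches every $n\ge25$. ∎

## VI Results

Lemma 1 gives $g(-I_n)\ge\lceil 3n/2\rceil+1$ for all $n\ge2$, and section IV attains this bound for all $n\ge24$. The sequences $(2\ 1)^2$ and $(3\ 2)^3$ attain it for $n=2$ and $3$. Those of section VIII attain it for $n=15$, $19$, $21$ and $23$. This completes the proof of the theorem. For $n\ge25$, section V attains the bound with a fortuitous sequence.

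For the other $n$ between 4 and 22, the values of $g(-I_n)$ tabulated in [5] exceed the bound. They come from exhaustive computations, which we neither use nor repeat.

## VII Bibliography

[1] W. H. Gates and C. H. Papadimitriou, Bounds for sorting by prefix reversal, Discrete Mathematics 27 (1979), 47–57.

[2] D. S. Cohen and M. Blum, On the problem of sorting burnt pancakes, Discrete Applied Mathematics 61 (1995), 105–120.

[3] M. H. Heydari and I. H. Sudborough, On the diameter of the pancake network, Journal of Algorithms 25 (1997), 67–94.

[4] J. Cibulka, On average and highest number of flips in pancake sorting, Theoretical Computer Science 412 (2011), 822–834.

[5] L. Pierre, Fortuitous sequences of flips of the top of a stack of $n$ burnt pancakes for all $n>24$, arXiv:1601.06278 (2016).

[6] G. Jäger and N. Oijid, Exact number of flips required to sort a burnt stack of pancakes, Proceedings of the International Symposium on Combinatorial Search 19 (2026), doi:10.1609/socs.v19i1.43076; arXiv:2601.09447.

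[7] H. Eriksson, K. Eriksson, J. Karlander, L. Svensson and J. Wästlund, Sorting a bridge hand, Discrete Mathematics 241 (2001), 289–300.

## VIII Annex: small sequences

The sequence for 15 is from [3], the one for 19 is from [4], and the others are as printed in [5]. Each starts from $-I_n$ and is broken before every later $f_n$, where the stack reached is shown. The last two are used only in section V.

```
n=15  15 10 4 6 14 6 4 10
        [-8 -9, -12 -13, -2 -3, -14 -15, 5 4, 7 6, -10 -11, 1]
      15 10 4 6 14 6 4 10
        [-15, 5 6, -10 -9, -12 -11, 1 2, 13 14, 3 4, 7 8]
      15 10 4 6 14 6 4 10
        [1..15]

n=19  19 14 7 4 10 18 6 4 10
        [10 9, -16 -17, -2 -3, -18 -19, 5 4, -11 -12, 8..6, -13..-15, 1]
      19 14 4 9 11 8 18 8 11 9 4 14
        [-19, 5..7, -14..-12, 8 9, -16 -15, 1 2, 17 18, 3 4, -11 -10]
      19 10 4 6 18 10 4 7 14
        [1..19]

n=21  21 9 13 11 20 5 3 16 4 8 19 13
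        [-21, 12 13, 8 7, -2 -3, 6..4, 18..16, 20 19, 11..9, 14 15, 1]
      21 15 3 5 8 20 10 4 18 5 3 11 15 11 19 16 3 5 11 13 9
        [1..21]

n=23  23 14 4 6 22 10 8 12 10 14 12 18
        [-12 -13, -16 -17, -6 -7, -18 -19, -4 -5, -20 -21, -2 -3, -22 -23, 9 8, 11 10, -14 -15, 1]
      23 10 14 18 8 10 22 10 8 18 14 10
        [-23, 9 10, -14 -13, -16 -15, 1 2, 21 22, 3 4, 19 20, 5 6, 17 18, 7 8, 11 12]
      23 18 12 14 10 12 8 10 22 6 4 14
        [1..23]

n=25  25 10 20 4 13 17 10 24 12 15 9 4 11 17 20
        [-8 -9, 22 23, 18 19, -12 -13, -2 -3, 17 16, 5 4, -24 -25, 15 14, -20 -21, 7 6, -10 -11, 1]
      25 16 4 12 24 10 4 20 6 13 9
        [-25, 15 16, 5 6, -10 -9, 22..24, -4 -3, 17..19, -12 -11, 1 2, 13 14, -20 -21, 7 8]
      25 18 15 7 4 10 22 10 24 6 20 4 10
        [1..25]

n=26  26 18 10 14 11 3 24 11 16 8 19 5 13 25 8 21 5 18 3 15
        [-26, 8 9, -19 -18, -23 -22, -16 -17, -3 -2, -13 -12, 15 14, 25 24, 10 11, 5 4, 7 6, -20 -21, 1]
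      26 15 3 18 21 8 25 11 13 7 19 8 16 11 24 3 11 16 14 20
        [1..26]
```
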